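\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Approximate innerness and $\Zh$-stability]
{Rokhlin dimension, approximate innerness and $\Zh$-stability: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirshberg proved that a separable $C^*$-algebra absorbs the Jiang--Su algebra
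if it carries an action of a residually finite group or of $\R$ which has finite
Rokhlin dimension with commuting towers and for which some nontrivial group
element acts approximately innerly. We give an elementary proof, which uses
neither the Dadarlat--Toms theorem on infinite tensor powers nor the
Kirchberg--R{\o}rdam character criterion. Their place is taken by a single
induction, whose step is an explicit formula in two commuting copies of a finite
set of central sequences. The towers are not required to commute.
\end{abstract}

\maketitle

Tensorial absorption of the Jiang--Su algebra $\Zh$ (\cite{JS}), or
$\Zh$-stability, is one of the basic regularity conditions on a $C^*$-algebra.
Finite Rokhlin dimension (\cite{HWZ,SWZ,HSWW}) plays a similar role for group
actions, and is often used to pass regularity from an algebra to a crossed
product. Hirshberg found that it can also force regularity of the algebra itself
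(\cite[Theorem 1.5]{H}): if a residually finite group or $\R$ acts on a separable
$C^*$-algebra $A$ with finite Rokhlin dimension with commuting towers, and some
nontrivial group element acts by an approximately inner automorphism, then $A$ is
$\Zh$-stable. The purpose of this paper is to prove this directly.

The proof in \cite{H} restricts the action to a cyclic subgroup and uses a
universal space for the towers to map a homogeneous crossed product into the
central sequence algebra $F(A)$. The passage from there to $\Zh$-stability is the
theorem of Dadarlat and Toms (\cite[Theorem 1.1]{DT}). That theorem carries most
of the weight: it rests on the homotopy theory of spaces of representations of
dimension drop algebras and on recursive subhomogeneous decompositions. A second
route is now available. Answering a question of Kirchberg and R{\o}rdam
(\cite{KR}), the preprint \cite{OAI} shows that a separable unital $C^*$-algebra
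$A$ is $\Zh$-stable as soon as $F(A)$ has no characters. Its proof uses a general
position argument for tensors, algebraic independence of commuting von Neumann
factors and a comparison argument over a cube to map the dimension drop algebra
$I_{2,3}$ into $F(A)$. It then appeals to the Dadarlat--Toms theorem as well.

We use neither result. In Section \ref{sec:full} we start with two full orthogonal
positive elements of $F(A)$ and construct a unital homomorphism
$I_{k,k+1}\to F(A)$ for every $k$. In Section \ref{sec:rokhlin} we write down two
such elements under the hypotheses of Hirshberg's theorem. The towers need not
commute, which answers the first part of \cite[Question 1.7]{H}; that answer can
also be deduced from \cite{OAI}.

Several ingredients come from earlier work. The unitary in Lemma
\ref{lem:unitary} is obtained by the device used in \cite{H}. Robert and Tikuisis
derived $\Zh$-stability from two full orthogonal elements of $F(A)$ when $A$ has
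finite nuclear dimension (\cite[Theorem 1.2]{RT}), and Kirchberg and R{\o}rdam
passed from such elements to a full matrix cone (\cite[Proposition 6.1]{KR}). The
progression from full orthogonal elements, through a full square-zero element and
a matrix cone, to the R{\o}rdam--Winter relations is also the one followed in
\cite{OAI}. Joining commuting order zero maps along a path of matrix embeddings
goes back at least to \cite[Section 2]{W}, and a simplex of embeddings is used in
\cite{OAI}. The simplification here lies in the induction of Proposition
\ref{prop:main}, which yields both the square-zero element and the dimension drop
relations of every size, and in the formula of Lemma \ref{lem:split}.

We use the following notation. Throughout, $A$ is a nonzero separable
$C^*$-algebra, $A_\infty=\ell^\infty(A)/c_0(A)$, and
\[
F(A)=(A_\infty\cap A')\,/\,\{b\in A_\infty\cap A' \mid bA=0\}
\]
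is Kirchberg's central sequence algebra (\cite{K}). It is unital, and its unit is
represented by any approximate unit $(e_j)$ of $A$. Replacing $A_\infty$ by
$M(A)_\infty$ gives the same quotient, since $(b_j)$ and $(b_je_j)$ act in the
same way on $A$. An automorphism of $A$ and the induced automorphism of $F(A)$ are
given the same name. An element is \emph{full} if it lies in no proper closed
ideal. Order zero maps are completely positive and contractive. The matrix units
of $M_k$ are denoted $e_{ij}$, Cuntz subequivalence is denoted $\precsim$, and
\[
I_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\mid
f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\}.
\]

Besides the correspondence between order zero maps and homomorphisms from cones
(\cite{WZ}), we quote only the two standard facts by which $\Zh$-stability is
translated into relations.
\begin{enumerate}
\item[(A)] (\cite[Proposition 5.1, (ii)$\Rightarrow$(iv)]{RW}.) Let
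$b_1,\ldots,b_k$ be mutually orthogonal positive elements of a unital
$C^*$-algebra $B$, with $b_1=x_jx_j^*$ and $b_j=x_j^*x_j$ for some $x_j\in B$. If
they are contractions and $1-\sum_j b_j\precsim (b_1-\eps)_+$ for some $\eps>0$,
then there is a unital homomorphism $I_{k,k+1}\to B$. (As stated in \cite{RW},
this implication does not require stable rank one.)
\item[(B)] (\cite[Proposition 5.1]{N}, following \cite[Proposition 2.2]{TW}.) If
there is a unital homomorphism $I_{k,k+1}\to F(A)$ for every $k\in\N$, then
$A\cong A\otimes\Zh$.
\end{enumerate}

\section{Full orthogonal elements and $\Zh$-stability}
\label{sec:full}

This section leads to Corollary \ref{cor:Z}, and involves no group action. We
begin with the usual reindexation argument (compare \cite[Proposition 1.12]{K}).

\begin{Lemma}
\label{lem:copy}
For every finite set $S\subset F(A)$ there is a unital endomorphism
$b\mapsto\tilde b$ of $F(A)$ such that $C^*(S)$ commutes with its image, and such
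that $a\tilde b$ is full whenever $a,b\in S$ are full.
\end{Lemma}

\begin{proof}
For each full $a\in S$, write $1$ as a finite sum $\sum_i c_iad_i$. Let $T$ be a
finite self-adjoint set containing $S$ and all these $d_i$, and fix a representing
sequence $(b_j)$ for each $b\in T$. Choose $n_1<n_2<\cdots$ such that
$\|[b_{n_j},c_j]\|<1/j$ for all $b,c\in T$. Passing to this subsequence defines a
unital endomorphism of $F(A)$ under which the image of $T$ commutes with $T$. If
$a,b\in S$ are full, then $\tilde b$ is full and
$\tilde b=\sum_i c_i(a\tilde b)d_i$, so $a\tilde b$ is full.
\end{proof}

\begin{Lemma}
\label{lem:join}
Let $B$ be a unital $C^*$-algebra, and let $\varphi,\psi\colon M_k\to B$ be order
zero maps with commuting ranges. There is an order zero map
$\theta\colon M_k\to B$ with
\[
\theta(1)=\varphi(1)+\psi(1)-\varphi(1)\psi(1)
\]
such that, for all $x\in M_k$ and every vector $\xi$ in a unital representation
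of $B$:
\begin{enumerate}
\item if $\varphi(1)\xi=\xi$, then $\theta(x)\xi=\varphi(x)\xi$;
\item if $\varphi(1)\xi=0$, then $\theta(x)\xi=\psi(x)\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tensor square of the unitized cone over $M_k$ is
\[
D=\{f\in C([0,1]^2,M_k\otimes M_k)\mid
f(s,0)\in M_k\otimes1,\ f(0,t)\in1\otimes M_k\}.
\]
Thus there is a unital homomorphism $\pi\colon D\to B$ with
$\pi(s\,x\otimes1)=\varphi(x)$ and $\pi(t\,1\otimes x)=\psi(x)$, where $s,t$ are
the coordinate functions. Connecting the flip unitary to $1$ gives a continuous
path of unital homomorphisms $\rho_\tau\colon M_k\to M_k\otimes M_k$ with
$\rho_0(x)=1\otimes x$ and $\rho_1(x)=x\otimes1$. Put $r=s+t-st$ and
\[
\theta_0(x)(s,t)=r\,\rho_{s/r}(x),
\]
with value $0$ at the origin. This function is continuous. It equals
$s\,x\otimes1$ when $t=0$ or $s=1$, and it equals $t\,1\otimes x$ when $s=0$. So
$\theta_0$ is an order zero map into $D$ with $\theta_0(1)=r$. Set
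$\theta=\pi\circ\theta_0$.

If $f\in D$ vanishes on the edge $s=1$ and $\varphi(1)\xi=\xi$, then
$\pi(f)\xi=\pi(fs^N)\xi\to0$ as $N\to\infty$. Taking
$f=\theta_0(x)-s\,x\otimes 1$ gives (1). The same argument with the edge $s=0$ and
the functions $(1-s)^N$ gives (2).
\end{proof}

The next proposition is the main step. If $\varphi(e_{11})$ is full, then some
number $m$ of copies of it suffices to cover what $\varphi(1)$ misses. Joining
$\varphi$ to a commuting copy of itself lowers $m$ by one.

\begin{Prop}
\label{prop:main}
Let $k\geq1$, and let $\varphi\colon M_k\to F(A)$ be an order zero map. Suppose
that $\varphi(e_{11})$ is full and that $\varphi(1)a=0$ for some full positive
$a\in F(A)$. Then there are an order zero map $\psi\colon M_k\to F(A)$ and a full
element $v\in F(A)$ such that
\[
\psi(e_{11})v=v,\qquad v^2=0,\qquad \psi(1)+v^*v\geq1 .
\]
\end{Prop}

\begin{proof}
Write $e=e_{11}$. Since $\varphi(e)$ is full, there are $z_1,\ldots,z_m\in F(A)$
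such that
\begin{equation}
\label{eq:cover}
\varphi(1)+\sum_{i=1}^m z_i^*\varphi(e)z_i\quad\text{is invertible.}
\end{equation}
Among all order zero maps $\varphi\colon M_k\to F(A)$ for which $\varphi(1)$
annihilates a full positive element $a$, choose one which satisfies
\eqref{eq:cover} with $m\geq1$ as small as possible.

We first normalize. For sufficiently small $\eps\in(0,1)$, the element
$y=(\varphi(e)-\eps)_+^{1/2}$ satisfies
$\varphi(1)+\sum_i z_i^*y^2z_i\geq2\eps$. Let $f(t)=\min\{t/\eps,1\}$, and let
$\psi=f(\varphi)$ be the order zero map given by functional calculus, so that
$\psi(p)=f(\varphi(p))$ for every projection $p\in M_k$. Put
\[
q=(1-\psi(1))^{1/2},\qquad v_i=\eps^{-1/2}\,y z_i q .
\]
We have $\psi(1)a=0$ and $\psi(e)y=y$, whence $\psi(1)y=y$ and $qy=0$. Moreover
$q\varphi(1)q\leq\eps q^2$, so
$\sum_i v_i^*v_i\geq\eps^{-1}q(2\eps-\varphi(1))q\geq q^2$. Therefore
\begin{equation}
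\label{eq:normal}
\psi(e)v_i=\psi(1)v_i=v_i,\qquad v_i^2=0,\qquad
\psi(1)+\sum_{i=1}^m v_i^*v_i\geq1 .
\end{equation}
If $m=1$ we are done, with $v=v_1$. This element is full because $v^*v\geq q^2$
and $q^2a=a$.

Suppose that $m\geq2$. Lemma \ref{lem:copy} provides copies
$\tilde\psi,\tilde v_i,\tilde a$ which commute with the $C^*$-algebra generated by
$\psi(M_k)$, the $v_i$ and $a$, and for which the positive element $a\tilde a$ is
full. Let $\theta$ be obtained from the pair $(\psi,\tilde\psi)$ by Lemma
\ref{lem:join}. Then $\theta(1)a\tilde a=0$. Define $m-1$ elements by
\[
u_1=v_1+\tilde v_1+v_m\tilde v_m,\qquad
u_i=v_i+\tilde v_i\quad(1<i<m).
\]
By minimality of $m$, the positive element
$\theta(1)+\sum_{i<m}u_i^*\theta(e)u_i$ is not invertible, so some state vanishes
on it. The cyclic vector $\xi\neq0$ of the GNS representation satisfies
\[
\theta(1)\xi=0,\qquad \theta(e)u_i\xi=0\quad(i<m).
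\]
As $\theta(1)$ dominates both $\psi(1)$ and $\tilde\psi(1)$, these annihilate
$\xi$ too. By \eqref{eq:normal}, the vectors
\[
v_i\xi,\qquad \tilde v_i\xi,\qquad v_m\tilde v_m\xi
\]
then lie in the joint eigenspaces of $(\psi(1),\tilde\psi(1))$ for the eigenvalues
$(1,0)$, $(0,1)$ and $(1,1)$, respectively. By Lemma \ref{lem:join}, $\theta(e)$
acts as $\psi(e)$ on the first and third, and as $\tilde\psi(e)$ on the second, so
it fixes all three. Hence $u_i\xi=\theta(e)u_i\xi=0$. Since the three eigenspaces
are mutually orthogonal, we obtain
\[
v_i\xi=\tilde v_i\xi=0\quad(i<m),\qquad v_m\tilde v_m\xi=0 .
\]
It follows that $\tilde v_m\xi$ is annihilated by $\psi(1),v_1,\ldots,v_m$, and so
$\tilde v_m\xi=0$ by \eqref{eq:normal}. But now $\xi$ is annihilated by
$\tilde\psi(1),\tilde v_1,\ldots,\tilde v_m$, and so $\xi=0$ by the copy of
\eqref{eq:normal}. This contradiction shows that $m=1$.
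\end{proof}

\begin{Cor}
\label{cor:Z}
If $F(A)$ contains two full orthogonal positive elements, then
$A\cong A\otimes\Zh$.
\end{Cor}

\begin{proof}
Let $a,b$ be these elements, scaled so that $\|b\|\leq1$. Proposition
\ref{prop:main}, with $k=1$ and $\varphi(1)=b$, gives a full element of square
zero, which we may scale to be a contraction.

Fix $k\in\N$. Applying Lemma \ref{lem:copy} repeatedly, we obtain square-zero
contractions $y_1,\ldots,y_k\in F(A)$ which generate mutually commuting
$C^*$-algebras and for which $c=\prod_i y_i^*y_i$ is full. Put
$s_j=y_j\prod_{i\neq j}|y_i|$. Since $|y_j|y_j=0$, we have
$s_i^*s_j=\delta_{ij}c$ and $cs_j=0$. The first identity shows that
$\varphi(e_{ij})=s_is_j^*$ defines an order zero map $M_k\to F(A)$ with
$\varphi(e_{11})$ full, and the second shows that $\varphi(1)c=0$.

Apply Proposition \ref{prop:main} to this map to get $\psi$ and $v$. Since
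$\psi(e_{11})v=v$,
\[
1-\psi(1)\leq v^*v=2\,v^*(\psi(e_{11})-\tfrac12)_+v
\precsim(\psi(e_{11})-\tfrac12)_+ .
\]
By (A), with $b_j=\psi(e_{jj})$ and $x_j=\psi^{1/2}(e_{1j})$, there is a unital
homomorphism $I_{k,k+1}\to F(A)$. As $k$ was arbitrary, (B) applies.
\end{proof}

\section{Approximately inner automorphisms and Rokhlin towers}
\label{sec:rokhlin}

We now turn to Theorem \ref{thm:main}. We first recall what it means for an action
$\alpha\colon G\to\aut(A)$ to have Rokhlin dimension at most $d$. If $G$ is
residually finite (\cite{SWZ}), the requirement is that for each subgroup $H$ of
finite index there be positive contractions $f_s^{(l)}\in F(A)$, for $s\in G/H$
and $0\leq l\leq d$, with
\begin{equation}
\label{eq:towers}
f_s^{(l)}f_t^{(l)}=0\quad(s\neq t),\qquad
\sum_{l,s}f_s^{(l)}=1,\qquad
\alpha_g(f_s^{(l)})=f_{gs}^{(l)} .
\end{equation}
If $G=\R$ (\cite{HSWW}), the requirement is that for each $p\in\R$ there be normal
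contractions $x_0,\ldots,x_d\in F(A)$ with
\begin{equation}
\label{eq:flow}
\sum_l x_l^*x_l=1,\qquad \alpha_t(x_l)=e^{ipt}x_l\quad(t\in\R).
\end{equation}
The version with commuting towers asks in addition that these elements commute.
In \cite{H}, the algebra $F(A)$ is formed with a free ultrafilter. The Rokhlin
elements will enter only through choice (b) in the next proof, which can be made
under either convention.

\begin{Lemma}
\label{lem:unitary}
Let $\beta\in\aut(A)$ be approximately inner, and let $\lambda\in\T$. Suppose that
$x_0,\ldots,x_d\in F(A)$ satisfy $\sum_l x_l^*x_l=1$ and
$\beta(x_l)=\lambda x_l$. Then there are $y_0,\ldots,y_d\in F(A)$ and a unitary
$w\in F(A)$ with
\begin{equation}
\label{eq:twist}
\sum_l y_l^*y_l=1,\qquad wy_lw^*=\lambda y_l .
\end{equation}
\end{Lemma}

\begin{proof}
Let $S_1\subset S_2\subset\cdots$ be finite subsets of $A$ with dense union. For
each $j$, writing $\approx$ for equality up to $1/j$ in norm, choose in this
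order:
\begin{enumerate}
\item[(a)] a unitary $u_j\in M(A)$ with $u_jau_j^*\approx\beta(a)$ for
$a\in S_j$;
\item[(b)] contractions $y_{0,j},\ldots,y_{d,j}\in A$, taken from representing
sequences of $x_0,\ldots,x_d$, such that for all $a\in S_j\cup u_jS_j$,
\[
y_{l,j}a\approx ay_{l,j},\qquad
\beta(y_{l,j})a\approx\lambda y_{l,j}a,\qquad
\sum_l y_{l,j}^*y_{l,j}a\approx a;
\]
\item[(c)] a unitary $v_j\in M(A)$ with $v_jav_j^*\approx\beta(a)$ for
$a\in S_j\cup\{y_{0,j},\ldots,y_{d,j}\}$.
\end{enumerate}
Let $u,y_l,v\in M(A)_\infty$ be the classes of these sequences, and put $w=u^*v$.
Then $w$ and the $y_l$ commute with $A$. For $a\in A$ we have
$\sum_l y_l^*y_la=a$ and, since $y_l$ also commutes with $ua$,
\[
wy_lw^*a=u^*\beta(y_l)ua=\lambda u^*y_lua=\lambda ay_l=\lambda y_la .
\]
So the images of $w$ and the $y_l$ in $F(A)$ satisfy \eqref{eq:twist}.
\end{proof}

\begin{Lemma}
\label{lem:split}
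Suppose that \eqref{eq:twist} holds in $F(A)$, with $w$ a unitary and
$\lambda\neq1$ a root of unity. Then $F(A)$ contains two full orthogonal positive
elements.
\end{Lemma}

\begin{proof}
Take commuting copies $\tilde w,\tilde y_l$ of $w,y_l$ from Lemma \ref{lem:copy},
and consider the self-adjoint element
\[
h=\re w+\re\tilde w+(\im w)(\im\tilde w).
\]
We show that its positive and negative parts are full.

The unital positive map $E(b)=\sum_l y_l^*by_l$ satisfies $E(w)=\lambda w$. Let
$n$ be the order of $\lambda$, and put $P=\frac1n\sum_{j=0}^{n-1}E^j$. Then
$P(1)=1$ and $P(\re w)=P(\im w)=0$, and $P(bc)=P(b)c$ whenever $c$ commutes with
the $y_l$. Define $\tilde P$ in the same way from the $\tilde y_l$. We get
\[
P(h)=\re\tilde w,\qquad \tilde P(h)=\re w,\qquad \tilde PP(h)=0 .
\]
The same formulas define $P$ and $\tilde P$ on every quotient of $F(A)$, and there
$\tilde PP(b)\geq b/n^2$ for all $b\geq0$.

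If $h_+$ or $h_-$ is not full, then $h\leq0$ or $h\geq0$ in some nonzero quotient.
In this quotient, $\tilde PP(h)=0$ forces $h=0$. Applying $P$ and $\tilde P$ gives
$\re\tilde w=\re w=0$. But then $h=-w\tilde w$ is a unitary, which is a
contradiction.
\end{proof}

\begin{Thm}
\label{thm:main}
Let $G$ be a residually finite group or $\R$, and let $\alpha$ be an action of $G$
on a separable $C^*$-algebra $A$ which has finite Rokhlin dimension, with or
without commuting towers. If $\alpha_{g_0}$ is approximately inner for some
nontrivial $g_0\in G$, then $A\cong A\otimes\Zh$.
\end{Thm}

\begin{proof}
By Lemmas \ref{lem:unitary} and \ref{lem:split} and Corollary \ref{cor:Z}, it is
enough to find a root of unity $\lambda\neq1$ and $x_0,\ldots,x_d\in F(A)$ with
$\sum_l x_l^*x_l=1$ and $\alpha_{g_0}(x_l)=\lambda x_l$.

If $G=\R$, use \eqref{eq:flow} with $p=\pi/g_0$, so that $\lambda=-1$.

If $G$ is residually finite, choose a normal subgroup $H$ of finite index with
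$g_0\notin H$. Let $n\geq2$ be the order of $g_0H$ in $G/H$, and let
$\lambda=e^{2\pi i/n}$. Every orbit of $g_0$ on $G/H$ has exactly $n$ points, so
there is a function $\chi\colon G/H\to\T$ with $\chi(g_0^{-1}s)=\lambda\chi(s)$
for all $s$. By \eqref{eq:towers}, the elements
\[
x_l=\sum_{s\in G/H}\chi(s)\,\bigl(f_s^{(l)}\bigr)^{1/2}
\]
satisfy $x_l^*x_l=\sum_s f_s^{(l)}$ and $\alpha_{g_0}(x_l)=\lambda x_l$.
\end{proof}

\begin{Rmk}
In the discrete case, the proof needs towers for just one normal subgroup of
finite index which does not contain $g_0$. For flows, it needs just one
frequency $p$.
\end{Rmk}

\end{document}
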